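# A short construction of constant σ₂-curvature metrics with Delaunay ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Silva Santos's theorem on attaching Delaunay ends to a nondegenerate closed manifold of constant σ₂-curvature. The proof uses one approximate solution, one linear estimate and one contraction, with no matching of Cauchy data. It also needs one order less of vanishing of the Weyl tensor, and none in dimension five.

## 1. Introduction

Let $A_g$ be the Schouten tensor of $g$, and let $\sigma_k(g)$ be the $k$-th elementary symmetric function of its eigenvalues. The metric is *2-admissible* if $\sigma_1,\sigma_2>0$. Throughout, $n\ge5$ and
$$\kappa=\frac{n(n-1)}4,\qquad \beta=\frac{n-4}2,\qquad \gamma=\frac\beta2 .$$
A metric $g_0$ with $\sigma_2(g_0)=\kappa/2$ on a closed manifold $M^n$ is *nondegenerate* if
$$L_0v=\langle\sigma_1(g_0)g_0-A_{g_0},\nabla^2v\rangle+2\kappa v$$
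maps $C^{2,\alpha}(M)$ onto $C^{0,\alpha}(M)$ for some $\alpha\in(0,1)$. Up to the factor $-(n-4)/4$, this is the operator $L^1_{g_0}$ of [S2].

**Theorem.** *Let $(M^n,g_0)$ be closed, with $n\ge5$. Suppose that $g_0$ is conformal to a 2-admissible metric, has $\sigma_2(g_0)=n(n-1)/8$, and is nondegenerate. Let $p_1,\dots,p_m$ be distinct points at which the Weyl tensor satisfies*
$$\nabla^jW_{g_0}(p_i)=0\qquad\text{for }0\le j\le\lfloor (n-6)/2\rfloor .$$
*Then there is a continuous family $g_\varepsilon$, $0<\varepsilon<\varepsilon_0$, of smooth complete metrics on $M^*=M\setminus\{p_1,\dots,p_m\}$ such that:*

1. *$g_\varepsilon$ is conformal to $g_0$, is 2-admissible, and has $\sigma_2(g_\varepsilon)=n(n-1)/8$;*
2. *at each $p_i$, $g_\varepsilon$ is exponentially asymptotic to a Delaunay metric of necksize $\varepsilon$;*
3. *$g_\varepsilon\to g_0$ in $C^\infty_{\rm loc}(M^*)$ as $\varepsilon\to0$.*

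**Previous results.** The Main Theorem of Silva Santos [S2] gives such metrics when $\nabla^jW(p_i)=0$ for $j\le\lfloor(n-4)/2\rfloor$. I know of no other proof. The argument there imports a uniform inverse on Delaunay ends from Mazzieri and Ndiaye [MN], who treated symmetric configurations on the sphere. It then solves an interior and an exterior nonlinear problem, and matches their Cauchy data by three further fixed point arguments.

Radial solutions were classified in [CHY]. Other $\sigma_k$ gluing theorems appear in [CM, MS, EG]. For scalar curvature, the analogous constructions are due to Mazzeo–Pacard [MP], Byde [B] and Silva Santos [S1]. A recent preprint of Chen and Ma [ChM] treats scalar curvature with at least two punctures and no Weyl hypothesis, by a construction that does not perturb a given solution.

**What is new.** Besides the weaker hypothesis, there are three simplifications.

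- One solution of a flat Hessian equation joins $g_0$ to the Delaunay metric (Lemma 2). It handles the region where the equation is fully nonlinear and not radial, and crude estimates for it suffice.
- One barrier, $r^{-\gamma}$, works at every admissible matrix. It controls the whole region between $M$ and the first neck.
- One explicit weight reduces the uniform linear theory on the end to elementary ODE inequalities (Lemma 3).

No result of [S2] or [MN] is used. Three ideas come from the scalar theory [MPU, MP]: adding geometric Jacobi fields as parameters, integrating low modes from infinity, and proving uniform estimates by blow-up. The exhaustion in Lemma 2 is modelled on constructions of solutions with prescribed quadratic asymptotics, such as [BLL].

**Tools.** We use linear elliptic theory and three classical theorems. These three enter only in Lemma 2.

- **Caffarelli–Nirenberg–Spruck [CNS].** On a closed Euclidean ball, with smooth $f>0$ and smooth boundary data, $\sigma_2(D^2u)=f$ has a smooth solution with $\Delta u>0$.
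- **Evans–Krylov [GT, §17.4].** Smooth solutions of a concave uniformly elliptic equation $G(D^2u)=0$ satisfy an interior Hölder estimate for $D^2u$ in terms of their $C^2$ norm.
- **Savin [Sa].** Let $G(A,y)$ be continuous and nondecreasing in $A$, with $G(0,y)=0$. Suppose $G$ is uniformly elliptic and bounded in $C^2$ on $\{|A|\le\eta\}\times B_1$. There is $c>0$, depending only on these bounds and on $n,\alpha,\eta$, such that every solution of $G(D^2u,y)=0$ in $B_1$ with $|u|\le c$ satisfies $\|u\|_{C^{2,\alpha}(B_{1/2})}\le\eta$.

**Conventions.** Positive constants $c,C$ are independent of $\varepsilon$, which is always small. We write $\simeq$ for comparability up to such constants, and $o(\cdot)$ refers to $\varepsilon\to0$.

We write the proof for one point $p$. For several points, make each local construction at every $p_i$ with the same $\varepsilon$, and take one parameter $\lambda\in\mathbb R^{n+1}$ for each end. Nothing else changes.

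## 2. The equation

Recall that
$$A_{e^{-2w}g}=A_g+\nabla^2w+dw\otimes dw-\tfrac12|dw|^2g. \tag{1}$$
For a matrix $A$ and $\zeta\ge0$, put
$$F(A,\zeta)=\operatorname{tr}A-\sqrt{\operatorname{tr}(A^2)+\kappa\zeta^2}.$$
This function is homogeneous of degree one, and smooth where the radicand is positive. For symmetric $A$ it is concave in $(A,\zeta)$ and nonincreasing in $\zeta$. If also $\zeta>0$, its derivative $F_A$ is positive definite, and
$$F(A,\zeta)=0\iff \operatorname{tr}A>0\ \text{ and }\ \sigma_2(A)=\kappa\zeta^2/2 .$$

**The barrier.** At such a zero, $F_A=I-A/\operatorname{tr}A$ has trace $n-1$. By Cauchy–Schwarz, each eigenvalue $x$ of $A/\operatorname{tr}A$ satisfies $(1-x)^2\le(n-1)(1-x^2)$. Hence $F_A\le\frac{2(n-1)}nI$. In polar coordinates $(r,\theta)$ on $\mathbb R^n$ this gives
$$r^{2+\gamma}\langle F_A,D^2r^{-\gamma}\rangle=\gamma\big((\gamma+2)F_A(\theta,\theta)-(n-1)\big)\le-\tfrac{n-1}{n}\beta\gamma<0. \tag{2}$$

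**The background.** Since $\sigma_2(g_0)>0$, the function $\sigma_1(g_0)$ never vanishes. It is positive, because $g_0$ is conformal to a metric of positive scalar curvature. So $L_0$ is elliptic of index zero, and nondegeneracy makes it injective.

**Lemma 1.** *Let $\tau=\lfloor n/2\rfloor$. We can write $g_0=e^{-2w_0}\hat g$ so that, in $\hat g$-normal coordinates $x$ at $p$, with $r=|x|$,*
$$\hat g=|dx|^2+O(r^\tau),\qquad A_{\hat g}(p)=0,\qquad w_0=q+O(r^3).$$
*Here $q=\frac12A_0x\cdot x$ and $F(A_0,1)=0$.*

*Proof.* This is the usual conformal normalization (compare [LP]). The hypothesis says $W=O(r^{\tau-2})$, which is conformally invariant. By (1), a quadratic conformal change achieves $A(p)=0$.

Suppose $\mathrm{Rm}=O(r^j)$, where $0\le j\le\tau-3$. The Cotton tensor is a multiple of $\operatorname{div}W$, so it is $O(r^j)$. Therefore $\nabla^jA(p)$ is totally symmetric. This means that $A=D^2P+O(r^{j+1})$ for a homogeneous polynomial $P$ of degree $j+2$. Multiplying the metric by $e^{2P}$ near $p$ gives $A=O(r^{j+1})$, and hence $\mathrm{Rm}=O(r^{j+1})$.

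By induction $\mathrm{Rm}=O(r^{\tau-2})$, which gives the expansion of $\hat g$. Finally $w_0=O(r^2)$, and (1) gives $D^2w_0(0)=A_{g_0}(p)$. ∎

## 3. Two exact models

### The Delaunay metric

Define $\ell$ by $\ell^n=\varepsilon^{n-4}-\varepsilon^n$. Then $\varepsilon\ll\ell\ll1$ and $(\varepsilon/\ell)^\beta\simeq\ell^2$. Let $\rho(t)$ be the even periodic function with minimum $\rho(0)=\varepsilon$ determined by
$$z=\dot\rho/\rho,\qquad h:=1-z^2=(\rho^4+\ell^n\rho^{4-n})^{1/2}. \tag{3}$$
That is, $\log\rho$ oscillates with energy $1/2$ in the convex potential $h/2$. We have $\rho<1$, $\max\rho\to1$ and $|z|<1$, so the period $T$ tends to infinity.

Put $s=\ell^n/(\ell^n+\rho^n)\in(0,1)$. Then
$$\dot z=h\left(\tfrac n4s-1\right),\qquad \dot s=-nzs(1-s),\qquad \rho^4=h^2(1-s). \tag{4}$$
In particular, all derivatives of positive order of $z$, $s$, $\log\rho$ and $\log h$ are bounded uniformly in $\varepsilon$.

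We will need the bound
$$\int_t^{t'}h\le C+C\,\frac{t'-t}{T}\qquad(t\le t'). \tag{5}$$
It suffices to consider one period. Where $|\frac n4s-1|\ge\frac18$, we have $h\le8|\dot z|$. Since $\dot z$ changes sign twice per period, $\int_0^T|\dot z|\le4$. On the remaining set $\rho\simeq\ell$ and $|z|\ge\frac12$, so that set has bounded length. This proves (5).

The Delaunay metric of necksize $\varepsilon$ is $g_D=\rho^2(dt^2+d\theta^2)$. By (1) and (4),
$$A_{g_D}=\tfrac h2\left((1-\tfrac n2s)\,dt^2+d\theta^2\right). \tag{6}$$
Raise an index with the cylinder metric. Then the trace is $nh(2-s)/4$, and $F(A_{g_D},\rho^2)=0$. Linearizing this equation along $e^{-2v}g_D$ gives the operator $L_D=\frac{2(n-1)}{n(2-s)}\mathcal D$, where
$$\mathcal D=\partial_t^2+bz\,\partial_t+a\Delta_\theta+n(1-s)h,\qquad a=1-\frac{ns}{2(n-1)},\quad b=(n-1)a-1 .$$
Note that $a\ge\frac38$, $a\ge1-s$ and $\beta\le b\le n-2$. Write $\mathcal D_j$ for $\mathcal D$ with $\Delta_\theta$ replaced by $-j(j+n-2)$.

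For small $\lambda=(\lambda_0,\lambda')\in\mathbb R\times\mathbb R^n$, let $\Psi_\lambda$ be the map $Y\mapsto e^{\lambda_0}Y+\lambda'$ in the coordinate $Y=e^t\theta$. On $t\ge0$ we have $\Psi_\lambda^*g_D=e^{-2\psi_\lambda}g_D$, where
$$\psi_\lambda=-\lambda_0+\int_t^{\,t+\log|e^{\lambda_0}\theta+e^{-t}\lambda'|}(1-z).$$
All derivatives of $\psi_\lambda$ in $(t,\theta,\lambda)$ are uniformly bounded. The part linear in $\lambda$ is
$$Z_\lambda=-\lambda_0z+J\,\lambda'\cdot\theta,\qquad J=e^{-t}(1-z)>0 .$$
Each $\Psi_\lambda^*g_D$ solves the equation, so $\mathcal D_0z=0$ and $\mathcal D_1J=0$.

**Placing the end.** Put $x=r\theta$ with $r=r_0e^{-t}$. Then $g_D=e^{-2w_D}|dx|^2$, where $w_D=\log(r/\rho)$. Let $t_*\in(-T/2,0)$ be the time at which $\rho=\ell$, and choose $r_0$ so that $r=\ell$ at that time.

On $[-T/2,0]$ we have $0\le r\partial_rw_D=1+z\le h$. By (5), $w_D$ is bounded there. Hence
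$$r_0\simeq\varepsilon,\qquad\text{and}\qquad \rho\simeq r,\quad h\simeq\ell^2(\ell/r)^\beta\simeq(r_0/r)^\beta\quad\text{for }r_0\le r\le\ell. \tag{7}$$

For bounded $t-t_*$ we have $h=O(\ell^2)$, so $z\to-1$ and $w_D\to0$ smoothly. Now (3) and the identity $r\partial_rw_D=h/(1-z)$ give
$$\ell^{-2}w_D(\ell y)\to V(y)\quad\text{in }C^\infty_{\rm loc}(\mathbb R^n\setminus0), \tag{8}$$
where $V$ is radial, $V(1)=0$ and $V'(r)=\frac12(r^2+r^{2-n})^{1/2}$.

### The transition

At scale $\ell$, the end looks like $V$ and $g_0$ looks like $q$. We join them by an exact solution.

**Lemma 2.** *There is a smooth solution $U$ of $F(D^2U,1)=0$ on $\mathbb R^n\setminus0$ such that, for every $k\ge0$,*
$$|D^k(U-V)|\le C_k|y|^{-k}\quad(|y|\le1),\qquad |D^k(U-q)|\le C_k|y|^{-\beta-k}\quad(|y|\ge1). \tag{9}$$
*Moreover, $\Delta U\simeq1+|y|^{-n/2}$ and $F_A(D^2U,1)\ge cI$.*

*Proof.* For a radial function $\phi$,
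$$\sigma_2(D^2\phi)=\tfrac{n-1}2\,r^{1-n}\big(r^{n-2}\phi'^2\big)'.$$
Thus $F(D^2V,1)=0$, and $\Phi=-r^{-\beta}/(2\beta)$ satisfies $F(D^2\Phi,0)=0$. The difference $V-\Phi$ is bounded near $0$. The matrix $F_A(D^2\Phi,0)$ is positive definite, with eigenvalues $2(n-1)/n$ and $(n-2)/n$.

*Approximation.* Choose a smooth nondecreasing function $\vartheta$ on $(0,\infty)$, equal to $r^{n/2}$ near $0$ and to $1$ for $r\ge1$. Define a radial function $\Phi_j$ by $\Phi_j'=\vartheta(jr)\Phi'$ and $\Phi_j=\Phi$ for $r\ge1/j$. It is smooth on $\mathbb R^n$. It satisfies $F(D^2\Phi_j,\zeta_j)=0$, where $\zeta_j\ge0$ vanishes for $r\ge1/j$ and $\zeta_j^2$ is smooth.

By [CNS] we can solve
$$F\Big(D^2U_j,\sqrt{1+\zeta_j^2}\Big)=0\ \text{ in }B_j,\qquad U_j=q+\Phi_j\ \text{ on }\partial B_j .$$
Both $q$ and $\Phi_j$ are supersolutions. Their sum is a subsolution, since concavity and homogeneity give $F(A_0+D^2\Phi_j,1+\zeta_j)\ge0$. Comparison yields $q+\Phi_j\le U_j\le q$ in $B_j$, and then $U_j\le\Phi_j+C$ in $B_1$. So $U_j$ satisfies (9) with $k=0$ on $1/j\le|y|\le j$.

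*Estimates near zero and infinity.* Work on the annulus $\frac12<|y|<2$.

- For large $\Lambda$, the functions $\Lambda^{-2}U_j(\Lambda y)$ and $q$ solve $F(D^2\,\cdot\,,1)=0$. They differ by $O(\Lambda^{-2-\beta})$.
- For small $\Lambda$, the functions $\Lambda^\beta U_j(\Lambda y)$ and $\Lambda^\beta V(\Lambda y)$ solve $F(D^2\,\cdot\,,\Lambda^{n/2})=0$. They differ by $O(\Lambda^\beta)$, and the second tends smoothly to $\Phi$.

In both cases the equation is smooth and uniformly elliptic near the second solution, uniformly in $\Lambda$. So Savin's theorem applies to the difference. Schauder estimates then bound each of its interior $C^k$ norms by a constant times its supremum. This proves (9) for $U_j$ on $2/j\le|y|\le1/K$ and on $K\le|y|\le j/2$, with $K$ independent of $j$.

*Estimates in between.* Differentiating the equation twice and using concavity gives $\langle F_A,D^2\Delta U_j\rangle\ge0$ for $|y|>1/j$. By the maximum principle, $|D^2U_j|\le\Delta U_j\le C$ on $1/(2K)\le|y|\le2K$. The equation is therefore uniformly elliptic there, and the Evans–Krylov and Schauder estimates apply.

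A subsequence of the $U_j$ converges to a solution $U$ satisfying (9). The last two assertions follow from (9) near zero and infinity, and from compactness in between. ∎

## 4. A weight on the end

We need a weight that decays faster than the Jacobi fields of degrees 0 and 1, but is still a supersolution in degree 2. With $z_+=\max(z,0)$, put
$$\mu=1+bz_+^2,\qquad \nu(t)=\exp\Big(-\int_0^t(\mu+\delta)\Big)\qquad(t\ge0).$$

**Lemma 3.** *There is $\delta=\delta(n)\in(0,\frac14)$ such that the following hold for small $\varepsilon$.*

*(a) $\varepsilon^\beta e^{-(\beta+1+\delta)t}\le\nu\le Ch$.*

*(b) $\mathcal D_2\nu\le-\nu/4$.*

*(c) Let $j\in\{0,1\}$ and $t_0\ge0$, and let $f$ be continuous with $|f|\le\nu$ on $[t_0,\infty)$. Then $\mathcal D_j\phi=f$ has exactly one solution there with $(|\phi|+|\dot\phi|)/\nu$ bounded. It satisfies $|\phi|+|\dot\phi|\le C\nu$.*

*Proof.* (a) By (4), $bz=2\beta z+\dot h/h$. Each interval on which $z>0$ begins at a point where $h$ takes its maximum value $1$. Hence
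$$\int_0^tbz_+^2\le\int_0^tbz_+\le2\beta\int_0^tz_+\le\beta\int_0^t(1+z)\le\beta t+\beta\log\frac1\varepsilon .$$
This is the lower bound. For the upper bound, (3) gives
$$h\ge c(\varepsilon/\rho)^\beta=c\exp\Big(-\beta\int_0^tz\Big).$$
Combine this with $\mu\ge1+\beta z-\beta h$ and (5).

(b) First take $\delta=0$. Then
$$\mathcal D_2\nu/\nu\le\mu(\mu-bz)-\dot\mu-2na+nah .$$
Where $z\le0$, the right side is at most $1+b-na=-a$.

Where $z\ge0$, we have $\mu-bz\le1$, $\dot b\ge0$ and $\dot z\ge-h$. So $-\dot\mu\le2bzh\le b$, and the right side is at most
$$1+bz^2+b-2na+na(1-z^2)=-a-(na-b)z^2\le-a .$$
Since $a\ge\frac38$, and a positive $\delta$ adds only $O(\delta)$, a small $\delta(n)$ works.

(c) With $\tilde\phi=\dot\phi-jz\phi$, the equation becomes
$$\dot\phi=jz\phi+\tilde\phi,\qquad \dot{\tilde\phi}=-(b+j)z\tilde\phi+O(h)\phi+f .$$
Put $Q=|\tilde\phi|+\frac\delta2|\phi|$. Since $z_+\le z_+^2+h$, almost everywhere
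$$-\dot Q\le\big(\mu+\tfrac\delta2+Ch\big)Q+|f| .$$
Apply Gronwall's inequality, using (5) and $T\to\infty$. For $t\le t_1$ we get
$$\frac{Q(t)}{\nu(t)}\le Ce^{-\delta(t_1-t)/4}\,\frac{Q(t_1)}{\nu(t_1)}+C\sup\frac{|f|}\nu .$$
For existence, take zero Cauchy data at $t_1$ and let $t_1\to\infty$. For uniqueness, take $f=0$ and let $t_1\to\infty$. ∎

## 5. The approximate solution

Extend $r$ to a smooth positive function on $M^*$, and put $t=\log(r_0/r)$ everywhere. Define
$$\mathbf A(w)=r^2\big(\hat g^{-1}A_{e^{-2w}\hat g},\ e^{-2w}\big).$$
The equation to be solved is $F(\mathbf A(w))=0$. Near $p$, let $\mathbf A_{\rm flat}$ be the same expression with $|dx|^2$ in place of $\hat g$.

Define a size function $H$ and a weight $\omega$ by
$$H=\begin{cases}r^2,&r\ge\ell,\\ h,&r<\ell,\end{cases}\qquad\qquad
\omega=\begin{cases}\ell^2(\ell/r)^\gamma,&t\le0,\\ \omega_0\,\nu(t),&t\ge0,\end{cases}$$
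where $\omega_0=\ell^2(\ell/r_0)^\gamma\simeq\ell$. By (7), $H\simeq r^2+\ell^2(\ell/r)^\beta$ on $t\le0$. Lemma 3(a), together with $\varepsilon\le\ell$ and $\tau\ge\beta+\frac32$, gives
$$\omega\le CH\ \text{ on }M^*,\qquad\qquad r^\tau\le Cr^{1/4}\omega\ \text{ on }t\ge0. \tag{10}$$
The second inequality is the only reason for the Weyl hypothesis.

A *cell* is a unit ball of the metric $r^{-2}\hat g$, which has an asymptotically cylindrical end. Hölder norms refer to this metric. Put
$$\|u\|_{C^{k,\alpha}_\omega}=\sup_x\ \omega(x)^{-1}\|u\|_{C^{k,\alpha}(\text{cell centred at }x)} .$$
From now on, $O(\cdot)$ and $o(\cdot)$ bound $C^{0,\alpha}$ norms on cells, uniformly over all cells. Both $H$ and $\omega$ vary by a bounded factor on a cell.

For large $R$, define
$$\bar w=\begin{cases}w_D,&r\le\ell/R,\\ \ell^2U(x/\ell),&2\ell/R\le r\le R\ell,\\ w_0,&r\ge2R\ell.\end{cases}$$
In the two gaps, interpolate with a fixed cutoff function of $Rr/\ell$ and of $r/(R\ell)$, respectively.

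On each cell we compare $\mathbf A(\bar w)$ with an exact model:
$$\mathbf B=\mathbf A_{\rm flat}(w_D),\qquad \mathbf B=r^2\big((D^2U)(x/\ell),1\big),\qquad\text{or}\qquad \mathbf B=\mathbf A(w_0).$$
We use the first if the centre of the cell has $r\le2\ell/R$, the third if it has $r\ge R\ell$, and the second otherwise. By (6), Lemma 2 and the admissibility of $g_0$,
$$F(\mathbf B)=0,\qquad \mathbf B=O(H),\qquad \operatorname{tr}\mathbf B\ge cH,\qquad F_A(\mathbf B)\ge cI . \tag{11}$$
Here the trace is that of the matrix component, and the constants do not depend on $R$. In particular, $\mathbf B/H$ stays in a fixed compact set near which $F$ is smooth.

**Lemma 4.** *If $R=R(\varepsilon)\to\infty$ slowly enough, then $\mathbf A(\bar w)=\mathbf B+o(\omega)$. Also $r^2e^{-2\bar w}=O(H)$ and $r\nabla\bar w=O(1)$ everywhere, and $r\nabla\bar w=O(H)$ on $t\le0$.*

*Proof.* First fix $R$ and let $\varepsilon\to0$. By (8) and Lemma 1, $\ell^{-2}\bar w(\ell y)$ converges smoothly on compact subsets of $\mathbb R^n\setminus0$. The limit $U_R$ is glued from $V$, $U$ and $q$ by the same cutoffs. Since $A_{\hat g}(p)=0$,
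$$\ell^{-2}\mathbf A(\bar w)\to|y|^2(D^2U_R,1).$$
The limit of $\ell^{-2}\mathbf B$ is the same expression with $V$, $U$ or $q$ in place of $U_R$.

By (9), these limits differ by $O(1)$ on cells meeting the inner gap and by $O(R^{-\beta})$ on cells meeting the outer gap. They agree on all other cells. Since $\ell^{-2}\omega=|y|^{-\gamma}$ and $\beta=2\gamma$, both errors are $O(R^{-\gamma})$ relative to $\omega$.

On cells contained in $r\ge2R\ell$ there is no error. On cells contained in $r\le\ell/R$, the error is
$$\mathbf A(w_D)-\mathbf A_{\rm flat}(w_D)=O(r^\tau).$$
This is $O(R^{-2}\omega)$ for $t\le0$, and $o(\omega)$ for $t\ge0$ by (10).

The remaining bounds follow from $\rho^2\le h$, $r\partial_rw_D=1+z$, $|y||DU_R|\le C(|y|^2+|y|^{-\beta})$ and $r\nabla w_0=O(r^2)$.

All constants are independent of $R$ once $\varepsilon$ is small in terms of $R$. This smallness condition is locally uniform in $R$, so we may let $R(\varepsilon)\to\infty$ slowly and continuously. ∎

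Fix such a function $R(\varepsilon)$. The linearization of $F(\mathbf A(w))$ at $\bar w$ is
$$\bar Lv=r^2\big\langle F_A,\ \nabla^2v+2\,d\bar w\otimes dv-\langle d\bar w,dv\rangle\hat g\big\rangle-2r^2e^{-2\bar w}F_\zeta\,v .$$
Since $DF$ is homogeneous of degree zero, (10), (11) and Lemma 4 give $DF(\mathbf A(\bar w))=DF(\mathbf B)+o(1)$. So $\bar L$ is uniformly elliptic on cells, with $O(1)$ coefficients. On $r\le\ell/R$ its coefficients differ from those of $L_D$ by $o(1)$. On $r\ge2R\ell$ it equals $L_0$ times a fixed positive function.

Fix a cutoff $\chi(t)$ with values in $[0,1]$, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Put
$$L=(1-\chi)\bar L+\chi L_D .$$
On $Kr_0\le r\le1/K$ we have $H\le C(K^{-2}+K^{-\beta})$. There (2) and Lemma 4 give $L\omega\le(-c+CH+o(1))\omega$. So for a fixed large $K$,
$$L\omega\le-c\,\omega\qquad\text{on }Kr_0\le r\le1/K. \tag{12}$$

## 6. The linear estimate

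Let $X=C^{2,\alpha}_\omega\times\mathbb R^{n+1}$, and define
$$\mathcal L:X\to C^{0,\alpha}_\omega,\qquad \mathcal L(v,\lambda)=L(v+\ell\chi Z_\lambda).$$
This map is uniformly bounded, because $L(\chi Z_\lambda)$ is supported in $0\le t\le1$, where $\omega\simeq\ell$.

**Proposition 5.** *For small $\varepsilon$, the map $\mathcal L$ is invertible and $\|\mathcal L^{-1}\|\le C$.*

*Proof.* On $t\ge0$, write $u=u_0+u_1+u_2$ for the decomposition into spherical harmonics of degree $0$, degree $1$, and degree at least $2$.

Let $f\in C^{0,\alpha}_\omega$. Lemma 3(c) solves $L_Dv=f_0+f_1$ on $t\ge0$ with $\|\chi v\|_{C^{2,\alpha}_\omega}\le C\|f\|$. After subtracting $L(\chi v)$, we may assume that $f_0=f_1=0$ for $t\ge1$.

*Step 1: the end.* Let $N\ge1$ be an integer. Suppose $Lu=f$ on $M_N=\{t\le NT\}$ and $u=0$ on $\partial M_N$. Put $S=\sup_{t\le1}|u|/\omega$. We claim that for $t\ge1$,
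$$u_0=c_0z\ \text{ with }|c_0|\le C\ell S,\qquad |u_1|\le C\ell SJ,\qquad \|u_2(t,\cdot)\|_{L^2}\le C(S+\|f\|)\,\omega . \tag{13}$$

On bounded $t$-intervals, $s\to1$ and $z\to\tanh\gamma t$ by (4). Hence $z(1),J(1)\ge c$.

Both $u_0$ and $z$ solve $\mathcal D_0\phi=0$ and vanish at $NT$, so they are proportional. Each coefficient of $u_1/J$ solves a homogeneous ODE with no zeroth-order term, so it is monotone. This gives the first two bounds.

The function $\phi=\|u_2(t,\cdot)\|_{L^2}$ satisfies $\mathcal D_2\phi\ge-C\|f\|\omega$ wherever it is positive. The zeroth-order coefficient of $\mathcal D_2$ is negative. So Lemma 3(b) and the maximum principle give the third bound.

*Step 2: the a priori bound.* We show that $S\le C\|f\|$ for every solution of $Lu=f$ on $M_N$ that satisfies (13), uniformly in $1\le N\le\infty$.

If not, there is a sequence with $\varepsilon\to0$, $S=1$ and $\|f\|\to0$. By (13) and interior estimates, we can pass to two subsequential limits.

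First, $\ell^{-2-\gamma}u$ converges locally on $M^*$ to a solution of $L_0u_\infty=0$ with $|u_\infty|\le r^{-\gamma}$. Since $\gamma<n-2$, the singularity is removable. Nondegeneracy gives $u_\infty=0$.

Second, $u/\omega_0$ converges locally on $\mathbb R\times S^{n-1}$ to a solution of
$$\Big(\partial_t^2+\beta\tanh(\gamma t)\,\partial_t+\tfrac{n-2}{2(n-1)}\Delta_\theta\Big)u_\infty=0,$$
with $|u_\infty|\le e^{\gamma t}$ for $t\le0$. By (13), its spherical mean is a multiple of $\tanh\gamma t$ for $t\ge1$, and hence for all $t$. Decay at $-\infty$ forces the mean to vanish. Every other Fourier coefficient tends to zero at both ends, so it vanishes by the maximum principle.

Thus $u/\omega\to0$ uniformly on $\{r\ge1/K\}$ and on $\{-\log K\le t\le1\}$. At an interior maximum of $|u|/\omega$ on the annulus between these sets, (12) gives $|u|/\omega\le C\|f\|$. Hence $S\to0$, a contradiction.

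*Step 3: existence.* By Steps 1 and 2, the Dirichlet problem on $M_N$ has trivial kernel. It is therefore solvable, by the Fredholm alternative. Letting $N\to\infty$ gives a solution of $Lu=f$ on $M^*$ with $|u|\le C\|f\|\omega$ on $t\le1$. It satisfies (13) with $C\|f\|$ in place of $S$.

The solutions of $\mathcal D_1\phi=0$ are spanned by $J(t)$ and $J(-t)$, and the latter is unbounded as $t\to\infty$. Therefore $u_0+u_1=\ell Z_\lambda$ on $t\ge1$, with $|\lambda|\le C\|f\|$. The function $v=u-\ell\chi Z_\lambda$ has $L^2$ norm at most $C\|f\|\omega$ on each cell. Interior estimates give $\|v\|_{C^{2,\alpha}_\omega}\le C\|f\|$.

*Step 4: uniqueness.* Suppose $\mathcal L(v,\lambda)=0$. Lemma 3(c) gives $v_0=v_1=0$ on $t\ge1$. So $u=v+\ell\chi Z_\lambda$ satisfies (13) with $N=\infty$ and $f=0$; for the third bound, the decay of $u_2$ replaces the boundary condition. Step 2 gives $S=0$, and then (13) gives $u=0$. Hence $\lambda=0$ and $v=0$. ∎

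## 7. Proof of the theorem

For $\xi=(v,\lambda)\in X$, put
$$w_\xi=\bar w+\chi\psi_{\ell\lambda}+v,\qquad \mathcal P(\xi)=F(\mathbf A(w_\xi)).$$
We claim that $\mathcal P$ is a $C^2$ map from a ball of fixed radius in $X$ to $C^{0,\alpha}_\omega$, and that
$$\|\mathcal P(0)\|\to0,\qquad \|D\mathcal P(0)-\mathcal L\|\to0,\qquad \|D^2\mathcal P\|\le C. \tag{14}$$

**The models.** On cells centred in $t\ge2$, let $\mathbf B_\lambda=\mathbf A_{\rm flat}(w_D+\psi_{\ell\lambda})$. On all other cells, let $\mathbf B_\lambda=\mathbf B$. In both cases $F(\mathbf B_\lambda)=0$.

In the first case, $\mathbf B_\lambda$ represents the pair $\Psi_{\ell\lambda}^*(A_{g_D},g_D)$ with respect to the cylinder metric. By (4) and (6), the tensors $A_{g_D}$ and $g_D$ and all their derivatives are $O(h)$. Hence $\partial_\lambda^k\mathbf B_\lambda=O(\ell^kH)$.

**The error.** Put $E(\xi)=\mathbf A(w_\xi)-\mathbf B_\lambda$. Lemma 4 gives $E(0)=o(\omega)$. For $\|\xi\|\le1$, the first two $\xi$-derivatives of $E$ are $O(\omega)$, as we now check.

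On cells centred in $t<2$, this follows from (1) and Lemma 4, because $\omega\simeq\ell$ wherever $\chi\ne0$. On the other cells, put $w=w_D+\psi_{\ell\lambda}$ and write
$$E=\big[\mathbf A(w+v)-\mathbf A(w)\big]+\big[\mathbf A(w)-\mathbf A_{\rm flat}(w)\big].$$
The first bracket is a function of the point, of $\lambda$ and of the 2-jet of $v$. It has uniformly bounded derivatives and vanishes when that jet is zero, so it satisfies the required bounds. The second bracket and its $\lambda$-derivatives are $O(r^\tau)$, which is $o(\omega)$ by (10).

**Proof of (14).** Evaluate $H$ at the centre of the cell. By homogeneity,
$$\mathcal P(\xi)=\int_0^1DF\Big(\frac{\mathbf B_\lambda+\varsigma E(\xi)}H\Big)\,E(\xi)\,d\varsigma . \tag{15}$$
Recall that $\omega\le CH$. So, for $\xi$ in a small fixed ball, the argument of $DF$ stays in a fixed compact set near which $F$ is smooth, and its first two $\xi$-derivatives are $O(1)$. This gives the first and third assertions of (14).

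For the second, note that $D\mathcal P(0)(v,\lambda)=\bar L(v+\ell\chi Z_\lambda)$ and that $\bar L-L$ has $o(1)$ coefficients. This handles the term in $v$, and the term in $\lambda$ on cells centred in $t<2$. On the remaining cells $LZ_\lambda=0$. There (15) gives $\partial_\lambda\mathcal P(0)=o(\omega)$, because $E(0)$ and $\partial_\lambda E(0)$ are $o(\omega)$. This proves (14).

**The contraction.** By (14) and Proposition 5, there is a fixed $\eta>0$ such that, for small $\varepsilon$, the map
$$\xi\mapsto\xi-\mathcal L^{-1}\mathcal P(\xi)$$
sends the ball $\|\xi\|\le\eta$ to itself with Lipschitz constant at most $\frac12$. Its fixed point $\xi=(v,\lambda)$ satisfies $\mathcal P(\xi)=0$ and $\|\xi\|\le C\|\mathcal P(0)\|\to0$.

Set $g_\varepsilon=e^{-2w_\xi}\hat g$. The equation $\mathcal P(\xi)=0$ says that $g_\varepsilon$ is 2-admissible with $\sigma_2=n(n-1)/8$. Elliptic regularity makes it smooth. This proves assertion 1.

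On the end, $|v|\le Ce^{-(1+\delta)t}$ and $\hat g=|dx|^2+O(r^\tau)$. Measured in the cylinder metric,
$$g_\varepsilon=\Psi_{\ell\lambda}^*g_D+O(e^{-(1+\delta)t})=\rho(t+\ell\lambda_0)^2(dt^2+d\theta^2)+O(e^{-t}).$$
This proves assertion 2. (The metrics $\Psi_{\ell\lambda}^*g_D$ are those with conformal factor $u_{\varepsilon,R,a}$ in the notation of [S2].) Since $\rho\ge\varepsilon$, the metric $g_\varepsilon$ is complete.

On a compact subset of $M^*$, we have $g_\varepsilon=e^{-2v}g_0$ for small $\varepsilon$, and $\|v\|_{C^{2,\alpha}}\le C\ell^{2+\gamma}$. With Schauder estimates, this proves assertion 3.

Finally, $\bar w$, $\chi\psi_{\ell\lambda}$ and $\omega$ depend continuously on $\varepsilon$ on compact sets. The fixed point is unique in the ball of radius $\eta$. So Arzelà–Ascoli and Schauder estimates show that $\varepsilon\mapsto g_\varepsilon$ is continuous in $C^\infty_{\rm loc}(M^*)$. ∎
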